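\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\bell}{\boldsymbol{\ell}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Space-time imaging of the collision dynamics from photon-photon intensity correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study bremsstrahlung photons from independent proton-neutron collisions whose momentum transfer $\bv p$ may be correlated in any way with the place and time of the collision. Razumov and Weiner found that the two-photon correlation function depends on the scattering dynamics through two constants. We prove that in the same dipole approximation it determines the whole space-time density of the tensor $p^ip^j$, that is, six functions of four variables, although no polarisation is measured. For a generic source with a smooth time profile and at most Gaussian tails, the only ambiguities are a translation and a space-time inversion. Without genericity one scalar phase in Fourier space may remain, and the factorised sources used so far belong to this exceptional class. We assume neither axial symmetry nor a large number of collisions. A coherent component is allowed, and the chaoticity is determined as well. The result is a uniqueness theorem for exact spectra.
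\end{abstract}

\section{Introduction}

Intensity interferometry \cite{HBT} is the most direct source of information on the size and lifetime of a nuclear collision. Photons are well suited to it, since they escape without rescattering and their coupling to the source is known. At intermediate energies most direct hard photons are radiated in proton-neutron collisions, so they carry information both on where the nucleons scatter and on how they scatter.

The correlation function of these photons was calculated by Neuhauser \cite{N} for isotropic momentum transfers. Razumov and Weiner \cite{RW} extended it to axial symmetry and partial coherence, and showed that it depends on two dynamical constants $\sigma,\delta$ in addition to the geometry $f(x)$. Covariant formulae with a tensor emission function followed \cite{RF,SH}. These works compute the correlation from a given source. Measurements \cite{TAPS,WA98,HADES} and the most recent proposal for their analysis \cite{MR} describe it by a strength and a few radii. The model-independent inversion, known as imaging \cite{BD}, yields a scalar, time-integrated distribution of relative distances. It stops there because the Fourier phase is lost and the momenta are on the mass shell \cite{H}.

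In this paper we solve the inverse problem for dipole bremsstrahlung. We replace $f(x)$, $\sigma$ and $\delta$ by an arbitrary tensor field $\Theta^{ij}(x)$, the density of collisions weighted with $p^ip^j$. We show that the polarisation-summed two-photon spectrum fixes this field, generically including its Fourier phase. The precise statement is in Section \ref{phase}. The mass-shell obstacle is overcome because the dipole current prescribes the dependence on the pair momentum. The phase obstacle is overcome because the components of $\Theta$ interfere with each other.

Related results exist in other fields, but they use polarisation-resolved data. The matrix strength of a random current can be recovered from correlations of the field amplitudes \cite{LW,LLW}. As in \cite{LLW}, we use a high-frequency limit and analytic continuation. The idea that the components of a vector signal fix each other's phases unless they have a common factor comes from \cite{RDN,FUCB}. Recovery up to a phase and complex conjugation was studied in \cite{EL}. The new step is in Sections \ref{pairs} and \ref{equal}, where we show that polarisation-blind coincidences already contain the information which those methods take as input. To our knowledge no such result has been obtained before.

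\section{Bremsstrahlung with position-momentum correlations}
\label{model}

Let $k=\omega(1,\bv n)$ be the photon momentum and $\boldsymbol\epsilon_\lambda$ its linear polarisation vectors. Collisions at the points $y_n$ with momentum transfers $\bv p_n$ produce the current \cite{RW}
\begin{equation}
J^\lambda(k)=ig(\omega)\,\boldsymbol\epsilon_\lambda\cdot\bv X(k),\qquad
\bv X(k)=\sum_{n=1}^N\bv p_ne^{iky_n}+\bv S(k).
\label{J}
\end{equation}
Here $g(\omega)=(e/m\omega)\exp(-\omega/2E_0)$ is taken as known, and $\bv S$ is an unknown non-random collective current. The pairs $(y_n,\bv p_n)$ are independent and have a common joint distribution, which need not factorise. As in \cite{GKW}, the number $N$ may fluctuate independently of them. Its factorial moments are denoted by $N_r$, with $N_2>0$ and $N_4<\infty$.

The quantity we want is
\begin{equation}
\Theta^{ij}(x)=\sqrt{N_2}\,\langle p^ip^j\delta^4(x-y)\rangle,\qquad
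T(q)=\int d^4x\,e^{iqx}\,\Theta(x).
\label{T}
\end{equation}
For a Poisson distribution $\sqrt{N_2}$ is the mean number of collisions. The matrix $T(q)$ is symmetric, $T(-q)=T(q)^*$ for real $q$, and $M=T(0)$ is positive semidefinite. We also put $\bv P(k)=\langle\bv p\,e^{iky}\rangle$.

We make three regularity assumptions:
\begin{enumerate}
\item[(a)] $0<\langle|\bv p|^4\exp(|y|^2/R_0^2)\rangle<\infty$ for some $R_0$, where $|y|$ is the Euclidean norm.
\item[(b)] For real $k$, $\bv P(k)$ and $T(k)$ fall faster than any power of $|k^0|$, uniformly in $\bv k$.
\item[(c)] $\bv S(k)$ is real-analytic for $\bv k\ne0$ and falls faster than any power of $\omega$.
\end{enumerate}
Condition (b) holds when the corresponding densities have integrable time derivatives of all orders, so sharp spatial surfaces are allowed. By (a) and H\"older's inequality, all Fourier transforms below that contain one to four factors $\bv p$ are entire. In particular $M\neq0$ and
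\begin{equation}
\|T(q)\|\le{\rm const}\cdot\exp(R_0^2|q|^2/2),\qquad q\in\mathbb C^4,
\label{order}
\end{equation}
where $\|Y\|^2=\sum_{ij}|Y_{ij}|^2$.

For a classical current the inclusive spectra are moments of $|J^\lambda|^2$ \cite{RW}. With $\Pi=1-\bv n\bv n^T$, their polarisation sums are
\begin{equation}
W_1\equiv\frac{\rho_1}{g^2}=\langle|\Pi\bv X(k)|^2\rangle,\qquad
W_2\equiv\frac{\rho_2}{g_1^2g_2^2}=\langle|\Pi_1\bv X(k_1)|^2|\Pi_2\bv X(k_2)|^2\rangle .
\end{equation}
We expand the four factors in $W_2$ and group together those which come from the same collision. A grouping into $r$ different collisions has the weight $N_r$. Only four groupings contain neither an isolated factor nor $\bv S$: the three pairings and the one with a single collision. This gives exactly
\begin{align}
W_2&=Z(\bv n_1,\bv n_2)+H(k_1,k_2)+R(k_1,k_2),\label{W2}\\
Z&=\tr(\Pi_1M)\tr(\Pi_2M)+N_1\langle|\Pi_1\bv p|^2|\Pi_2\bv p|^2\rangle,\nonumber\\
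H&=\|\Pi_1T(k_1-k_2)\Pi_2\|^2 .\label{Hdef}
\end{align}
The remainder $R$ consists of $\|\Pi_1T(k_1+k_2)\Pi_2\|^2$ and of finitely many terms with at least one factor $\bv P(k_i)$, $\bv S(k_i)$ or their conjugates. Hence $R$ falls faster than any power of $\min(\omega_1,\omega_2)$. In the same way
\begin{equation}
W_1=\frac{N_1}{\sqrt{N_2}}\tr(\Pi M)+(N_2-N_1^2)|\Pi\bv P|^2+|\Pi(N_1\bv P+\bv S)|^2 .
\label{W1}
\end{equation}

Two limits connect these expressions with earlier work.

1. Take $T(q)=N\tilde f(q)\,(\sigma/3+\delta\,\bell\bell^T)$, with $\bell$ the beam direction. Drop $\bv P$, $\bv S$ and the terms of relative order $1/N$. Then (\ref{W2}) is the chaotic result of \cite{RW}, and for $\delta=0$ that of \cite{N}.\footnote{The dependence on the opening angle was questioned in \cite{SH} and defended in \cite{W}. For the current (\ref{J}) it follows without approximation. Current conservation fixes $J^0$ and leaves the transverse components untouched.}

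2. Let $\mathcal P$ be the degree of polarisation of $\Pi M\Pi$, in a direction where this matrix is non-zero. For $\omega\to\infty$ the intercept tends to
\begin{equation}
C_2(k,k)=\frac{N_2}{N_1^2}\Big(1+\frac{1+\mathcal P^2}{2}\Big)+\frac{\langle|\Pi\bv p|^4\rangle}{N_1\langle|\Pi\bv p|^2\rangle^2}.
\end{equation}
The factor $(1+\mathcal P^2)/2$ is familiar from optics \cite{MW}. For a large Poisson number of collisions it reproduces the range from $3/2$ to $2$ found in \cite{RW}.

\section{Photon pairs with a fixed momentum difference}
\label{pairs}

Consider two sources obeying (a)--(c), the second marked by a prime. Suppose that their spectra $\rho_2$ agree on a non-empty open set of pairs $(\bv k_1,\bv k_2)$, for instance the acceptance of a detector. Each term of $W_2$ is real-analytic on the connected set $\bv k_1\neq0$, $\bv k_2\ne0$, so the spectra agree everywhere.

For $\omega_1=2\omega_2\to\infty$ at fixed directions, both $H$ and $R$ vanish. Therefore $Z=Z'$ and
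\begin{equation}
H-H'=R'-R .
\label{HR}
\end{equation}
We now show that the two sides vanish separately.

Fix $q=k_1-k_2$ with $0<q^0<|\bv q|$. Take the $z$ axis along $\bv q$ and define
\[
\alpha=|\bv q|^2/(q^0)^2-1>0,\quad
\bv e_r=(\cos\varphi,\sin\varphi,0),\quad
\bv e_\varphi=(-\sin\varphi,\cos\varphi,0).
\]
For a half opening angle $0<\gamma<\pi/2$ define $0<\chi<\pi/2$ by $\cos^2\gamma=(1+\alpha)\cos^2\chi$, and write $c=\cos\chi$, $s=\sin\chi$. For every $\gamma$ and $\varphi$ the formulae
\begin{gather}
\bv m=c\,\bv e_z+s\,\bv e_r,\qquad \bv t=s\,\bv e_z-c\,\bv e_r,\nonumber\\
\bv n_{1,2}=\bv m\cos\gamma\pm\bv t\sin\gamma,\qquad
\omega_{1,2}=\frac12\Big(\frac{|\bv q|\,s}{\sin\gamma}\pm q^0\Big)
\label{kin}
\end{gather}
give two photons of positive energy with $k_1-k_2=q$. Their polarisation vectors can be chosen as $\bv e_\varphi$ and $\bv t\cos\gamma\mp\bv m\sin\gamma$.

Write $T(q)=A+iB$ with real symmetric $A$ and $B$. Then $H=Q(A)+Q(B)$, where
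\begin{align}
Q(Y)&=\|\Pi_1Y\Pi_2\|^2\nonumber\\
&=Y_{\varphi\varphi}^2+2\cos^2\!\gamma\,Y_{\varphi t}^2+2\sin^2\!\gamma\,Y_{\varphi m}^2+(\cos^2\!\gamma\,Y_{tt}-\sin^2\!\gamma\,Y_{mm})^2\nonumber\\
&=(c^2+s^2)^2Y_{\varphi\varphi}^2+2(1+\alpha)c^2(sY_{\varphi z}-cY_{\varphi r})^2\nonumber\\
&\quad+2(s^2-\alpha c^2)(cY_{\varphi z}+sY_{\varphi r})^2\nonumber\\
&\quad+\big[c^2(\alpha Y_{zz}+(1+\alpha)Y_{rr})-2csY_{rz}-s^2Y_{rr}\big]^2 .
\label{Q}
\end{align}
Thus at fixed $q$ and $\varphi$ the exchange term $H$ is a homogeneous quartic in $c$ and $s$.

As $\gamma\to0$, the angle $\chi$ approaches a limit $\chi_0>0$ with $\chi-\chi_0$ proportional to $\gamma^2$, while both energies grow like $1/\gamma$. By (\ref{HR}), $H-H'$ has a zero of infinite order at $\chi_0$. A trigonometric polynomial with such a zero vanishes identically. Hence $H=H'$, and all five coefficients of the two quartics agree for every $\varphi$.

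To display these coefficients we use six real linear coordinates on symmetric matrices,
\begin{gather*}
u=\tfrac12(Y_{xx}+Y_{yy}),\qquad w=Y_{zz},\\
d=d_1+id_2=\tfrac12(Y_{xx}-Y_{yy})+iY_{xy},\qquad v=v_1+iv_2=Y_{xz}+iY_{yz}.
\end{gather*}
In these terms $Y_{rr},Y_{\varphi\varphi}=u\pm\re(de^{-2i\varphi})$, $Y_{\varphi r}=\im(de^{-2i\varphi})$ and $Y_{rz}+iY_{\varphi z}=ve^{-i\varphi}$. Expanding (\ref{Q}) as $Q=\sum_{j=0}^4Q_jc^js^{4-j}$ we find
\begin{align}
Q_0&=2u^2+2d\bar d,\nonumber\\
Q_1&=4\re\big[(uv+d\bar v)e^{-i\varphi}\big],\nonumber\\
Q_2&=(4+\alpha)v\bar v-2\alpha(u^2+d\bar d+uw)\nonumber\\
&\quad-\re\big[(4(2+\alpha)ud+2\alpha wd+\alpha v^2)e^{-2i\varphi}\big],\nonumber\\
Q_3&=-\re\big[(4\alpha wv+4(1+\alpha)uv+(4+6\alpha)d\bar v)e^{-i\varphi}\big]+2\alpha\re\big[dve^{-3i\varphi}\big],\nonumber\\
Q_4&=u^2+(\alpha w+(1+\alpha)u)^2+\tfrac12(2+\alpha)^2d\bar d-\alpha v\bar v\nonumber\\
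&\quad+\alpha\re\big[(2(2+\alpha)ud+2(1+\alpha)wd+v^2)e^{-2i\varphi}\big]+\tfrac12\alpha^2\re\big[d^2e^{-4i\varphi}\big].
\label{Qj}
\end{align}
The harmonics in $\varphi$ supply 15 real numbers at each $q$, whereas the six components of $T(q)$ have 21 real quadratic combinations $\re(T_{ij}T_{kl}^*)$. The next section closes this gap.

\section{Sources with equal correlations}
\label{equal}

For real linear functions $L_1,L_2$ of a symmetric matrix define the symmetric bilinear form $K=K(q)$ by
\begin{equation}
L_1\cdot L_2=L_1(A)L_2(A)+L_1(B)L_2(B)-L_1(A')L_2(A')-L_1(B')L_2(B').
\label{K}
\end{equation}
We extend it bilinearly to complex combinations such as $d$ and $v$. Our aim is to prove $K=0$.

The difference $H-H'$ is obtained from (\ref{Qj}) by replacing every product by a dot product. Each harmonic must vanish. With $\kappa=(2+\alpha)^2$, the general solution of these linear equations is
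\begin{align}
&d\cdot d=d\cdot v=0,\qquad d\cdot\bar d=2a,\qquad v\cdot\bar v=2b,\nonumber\\
&u\cdot v=2\zeta,\qquad w\cdot v=\zeta,\qquad d\cdot\bar v=-2\zeta,\nonumber\\
&u\cdot d=\alpha^2\eta,\qquad w\cdot d=(4-\alpha^2)\eta,\qquad v\cdot v=-2\kappa\eta,\nonumber\\
&u\cdot u=-2a,\qquad u\cdot w=(4+\alpha)b/\alpha,\qquad w\cdot w=a-2\kappa b/\alpha^2 ,
\label{ker}
\end{align}
with real $a,b$ and complex $\zeta$, $\eta=\eta_1+i\eta_2$. The first line uses the fourth and third harmonics and defines $a,b$. The other three lines solve the first, second and zeroth harmonics. In components,
\begin{gather}
d_i\cdot d_j=a\delta_{ij},\qquad d\cdot v_1=-\zeta,\qquad d\cdot v_2=-i\zeta,\nonumber\\
v_1\cdot v_1=b-\kappa\eta_1,\qquad v_2\cdot v_2=b+\kappa\eta_1,\qquad v_1\cdot v_2=-\kappa\eta_2 .
\label{ker2}
\end{gather}

These relations alone do not force $K=0$. If only $\eta$ is non-zero, $K$ has two positive and two negative eigenvalues and can be written in the form (\ref{K}). So the data at a single $q$ are in general ambiguous. What removes the ambiguity is the positivity of $T(0)$.

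For a real symmetric $Y\neq0$ let $Y^\perp$ be the five-dimensional space of real $L$ with $L(Y)=0$. We call $K$ \emph{admissible for $Y$} if it is not positive or negative definite on any two-dimensional subspace of $Y^\perp$. Its restriction to $Y^\perp$ then has at most one eigenvalue of each sign, and so has rank at most two.

The form (\ref{K}) is admissible for $Y(q)=(A+A')/2$. Indeed, on $Y(q)^\perp$ we have $L\cdot L=L(B)^2-L(B')^2$, and every plane contains a non-zero $L$ with $L(B)=0$ and one with $L(B')=0$. For $q\to0$ the matrix $Y(q)$ tends to $M_*=(M+M')/2$, which is positive semidefinite and non-zero.

We now choose the direction of $\bv q$ and the value of $\alpha$ to suit $M_*$. Let $m_1\ge m_2\ge m_3\ge0$ be its eigenvalues, $\bv e_1,\bv e_2,\bv e_3$ its eigenvectors, and
\[
\bv z_\pm=\sqrt{m_1-m_2}\,\bv e_1\pm\sqrt{m_2-m_3}\,\bv e_3,\qquad
M_*=m_2+\tfrac12(\bv z_+\bv z_-^T+\bv z_-\bv z_+^T).
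\]
Take the $z$ axis along $\bv z_+$, or arbitrarily if $\bv z_+=0$. Then $d(M_*)=0$ and $u(M_*)=m_2$. A rotation about this axis makes $v_2(M_*)=0$.

If $m_2>0$, put $\nu=v_1(M_*)/m_2$, $\mu=w(M_*)/m_2$, $\varrho=4-(1+\mu)\alpha^2$ and
\begin{equation}
L=\varrho v_1+\nu\,[\alpha^2w-(4-\alpha^2)u],\qquad L_0=w-\mu u .
\end{equation}
If $m_2=0$, then $M_*=m_1\bv e_z\bv e_z^T$, and we put $\nu=0$, $\varrho=1$, $L=v_1$, $L_0=u$. In both cases $d_1,d_2,v_2,L,L_0$ lie in $M_*^\perp$. We fix $\alpha>0$ so small that
\begin{equation}
\varrho>0,\qquad \varrho^2>16\alpha(2+\alpha)\nu^2 .
\label{small}
\end{equation}

Let $K$ be any form which obeys (\ref{ker}) for these axes and this $\alpha$ and is admissible for $M_*$. By (\ref{ker}) and (\ref{ker2}), $d\cdot L=-\varrho\zeta$, and $d\cdot L_0$ is a positive multiple of $\eta$. The parameters are eliminated in four steps.

1. On the plane spanned by $d_1,d_2$ the form is $a$ times the unit matrix. Hence $a=0$.

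2. The Gram determinant of $d_1,d_2,v_2,L$ is then $\varrho^2|\zeta|^4$. The rank is at most two, so $\zeta=0$. Now $v_2$ and $L$ are orthogonal to $d_1,d_2$, and their Gram matrix is
\begin{equation}
\Gamma=\begin{pmatrix}b+\kappa\eta_1&-\varrho\kappa\eta_2\\
-\varrho\kappa\eta_2&\varrho^2(b-\kappa\eta_1)-16\alpha(2+\alpha)\nu^2b\end{pmatrix}.
\end{equation}
Here we used $\alpha^4\,w\cdot w-2\alpha^2(4-\alpha^2)\,u\cdot w=-16\alpha(2+\alpha)b$.

3. Suppose $\eta\ne0$, so that $d_j\cdot L_0\ne0$ for some $j$. For $L_1,L_2\in\{v_2,L\}$, the minor with rows $d_j,L_0,L_1$ and columns $d_j,L_0,L_2$ equals $-(d_j\cdot L_0)^2\,L_1\cdot L_2$. All $3\times3$ minors vanish, so $\Gamma=0$. This means
\[
\eta_2=0,\qquad \kappa\eta_1=-b,\qquad b\,[\varrho^2-8\alpha(2+\alpha)\nu^2]=0 .
\]
By (\ref{small}) we get $b=0$ and $\eta=0$, a contradiction. Hence $\eta=0$.

4. By (\ref{small}), $\Gamma$ is now $b$ times a positive definite matrix. Hence $b=0$.

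Thus the only solution of (\ref{ker}) admissible for $M_*$ is $K=0$.

We transfer this conclusion to $q\ne0$. Let $q_*=((1+\alpha)^{-1/2},\bv e_z)$. Suppose there were a sequence $q_j\to0$, with directions tending to that of $q_*$, for which $K(q_j)\ne0$. A subsequence of $K(q_j)/\|K(q_j)\|$ would converge to a form $K_*\ne0$.

The equations (\ref{ker}) depend only on the direction of $q$, and do so continuously, so $K_*$ obeys them at $q_*$. If $K_*$ were definite on a plane in $M_*^\perp$, then for large $j$ the form $K(q_j)$ would be definite on a nearby plane in $Y(q_j)^\perp$, which is impossible. So $K_*$ is admissible for $M_*$ and must vanish, a contradiction.

Consequently $K(q)=0$ for all sufficiently small $q$ in an open cone around $q_*$. Since $K(q)$ is real-analytic, it vanishes for all real $q$, timelike ones included. In other words $|L(T(q))|^2=|L(T'(q))|^2$ for every real $L$. Continuing to complex $q$ we obtain
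\begin{equation}
L(T(q))\,L(T(-q))=L(T'(q))\,L(T'(-q)).
\label{LL}
\end{equation}

\section{The phase of the source function}
\label{phase}

Regard (\ref{LL}) as an identity between polynomials in the six coefficients of $L$, over the field of meromorphic functions of $q\in\mathbb C^4$. Each side is a product of two non-zero linear forms. By unique factorisation,
\begin{equation}
T'(q)=h(q)\,T(\pm q),\qquad h(q)h(-q)=1,
\label{h}
\end{equation}
with a scalar meromorphic function $h$ and the same sign for all $q$.

Since $h(q)=\tr T'(q)/\tr T(\pm q)$, this function is holomorphic near $q=0$ and $h(0)>0$. It follows that $h(0)=1$ and $M'=M$. For real $q$ we have $h(-q)=h(q)^*$, so $|h|=1$ wherever it is defined. Near the origin $\ln h$ is odd:
\begin{equation}
\ln h(q)=iqx_0+O(q^3)
\label{lnh}
\end{equation}
with a real four-vector $x_0$.

We say that $T$ has \emph{no common factor} if the set of points in $\mathbb C^4$ where all its components vanish contains no complex hypersurface. Assume this. Then $h$ is holomorphic outside an analytic set of codimension at least two, and by Riemann's extension theorem \cite{GR} it is entire. By (\ref{h}) it has no zeros, so $\ln h$ is entire and odd.

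The last step is the classical argument of scalar phase retrieval \cite{Wal}. On any complex line through the origin, $\tr T'(q)$ and $\tr T(\pm q)$ have the same zeros, and by (\ref{order}) both have order at most two. Hadamard's factorisation theorem shows that $\ln h$ is a polynomial of degree at most two on the line. Being odd, it is linear. The correction in (\ref{lnh}) therefore vanishes, and we arrive at the main result.

\medskip
\noindent\textbf{Theorem.} \emph{Let two sources of the form (\ref{J}), with the same $g$, satisfy (a)--(c). Suppose that their polarisation-summed spectra $\rho_2$ agree on a non-empty open set of photon pairs. Then:}
\begin{enumerate}
\item[(i)] \emph{$T'(q)=h(q)T(\pm q)$, with a scalar meromorphic $h$ of modulus one for real $q$. After a translation and possibly an inversion, the space-time moments of $\Theta'^{ij}$ and $\Theta^{ij}$ of orders zero, one and two agree for all $i,j$.}
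\item[(ii)] \emph{If $T$ has no common factor, then for some $x_0$}
\begin{equation}
\Theta'(x)=\Theta(x-x_0)\qquad\text{or}\qquad\Theta'(x)=\Theta(x_0-x).
\label{main}
\end{equation}
\end{enumerate}
\medskip

The two ambiguities in (\ref{main}) cannot be removed. A translation of the whole source multiplies $\bv X$ by a phase, and an inversion replaces $\bv X$ by $\bv X^*$. Neither changes $|\Pi\bv X|^2$, so they are invisible in polarisation-summed spectra of every order.

The condition in (ii) is generic in the following sense. Take any source which is not isotropic at every point, so that some component of the traceless part of $T$ is not identically zero. Add a weak isotropic population, $\Theta\to\Theta+\varepsilon G(x)\,1$, with a Gaussian $G$. The traceless component is unchanged, and its zero set consists of at most countably many irreducible hypersurfaces. Since $\tilde G$ has no zeros, $\tr T+3\varepsilon\tilde G$ can vanish identically on any one of them for at most one value of $\varepsilon$. Hence (ii) applies for all but countably many $\varepsilon>0$.

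Two special cases show what the theorem means in practice.

1. For a factorised source, $T=\tilde f(q)M$, every zero of $\tilde f$ is common to all components, and the phase problem can really occur. Let $\bv S=0$ and let the distribution of $\bv p$ be even. Then $\bv P=0$, and $\rho_1,\rho_2$ depend on $f$ only through $|\tilde f|$. The convolutions of $f_1(x)$ with $f_2(x)$ and with $f_2(-x)$ thus give identical spectra. If both factors have non-zero third cumulants in time, these two sources are not related by (\ref{main}). So the hypothesis of (ii) cannot be dropped. Position-momentum correlations, which were left out in \cite{N,RW}, are what makes the phase observable.

2. Let the two constants of \cite{RW} become fields, $\Theta(x)=\sigma(x)/3+\delta(x)\,\bell\bell^T$. For nearly parallel photons at an angle $\theta$ to the beam, (\ref{Hdef}) gives
\begin{equation}
H=\tfrac29|\tilde\sigma(q)|^2+\tfrac23\re[\tilde\sigma(q)\tilde\delta(q)^*]\sin^2\theta+|\tilde\delta(q)|^2\sin^4\theta+O(\gamma^2).
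\label{sd}
\end{equation}
At fixed $q$ the pair direction runs over a cone around $\bv q$. Unless $\bv q$ is parallel to the beam, $\sin^2\theta$ varies on this cone. In the hard-photon limit, three of its values give $|\tilde\sigma|$, $|\tilde\delta|$ and the cosine of their relative phase by linear interpolation. No analytic continuation is needed for this step.

For example, if $\sigma(x)$ and $\delta(x)$ are positive profiles of the same shape displaced by $\Delta$, the cosine is $\cos(q\Delta)$. It measures, up to a sign, the delay between the directed and the isotropic collisions. If $\delta(x)$ is a non-zero Gaussian, the traceless part of $T$ has no zeros, and (ii) holds whatever the shape of $\sigma(x)$.

\section{Coherence and two exponential slopes}
\label{coh}

In \cite{RW} the chaoticity was extracted by assuming axial symmetry and a coherent current along the beam. Under (a)--(c) neither assumption is needed. The theorem determines $M$ from $\rho_2$ alone, and the limit $\omega\to\infty$ of (\ref{W1}) then gives $N_1/\sqrt{N_2}$. The fraction of photons radiated incoherently by the individual collisions,
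\begin{equation}
\lambda(k)=\frac{N_1}{\sqrt{N_2}}\,\frac{g(\omega)^2\,\tr(\Pi M)}{\rho_1(k)},
\end{equation}
is therefore fixed at every energy and in every direction where $\rho_1\neq0$. For a Poisson number of collisions it equals $1-\sum_\lambda|\langle J^\lambda\rangle|^2/\rho_1$, which is the usual chaoticity.

Measured hard-photon spectra contain a softer thermal component besides the direct one \cite{dE}, so a single slope $E_0$ is an idealisation. Let each collision carry a label $j=1,2$, with known slopes $E_1>E_2$. Let $T_j\neq0$ be the contribution of label $j$ to (\ref{T}). Assume that the decay in (b), for each label, and in (c) is faster than any exponential, as it is for Gaussian time profiles. The expansion of Section \ref{model} becomes
\begin{equation}
\Big(\frac{m^2\omega_1\omega_2}{e^2}\Big)^2\rho_2=
\sum_{j,l}e^{-\omega_1/E_j-\omega_2/E_l}Z_{jl}
+\sum_{j,l}e^{-(\omega_1+\omega_2)(1/E_j+1/E_l)/2}H_{jl}+R .
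\end{equation}
Here $Z_{jl}$ depends only on the directions, $H_{jl}=\re\tr[\Pi_1T_j(q)\Pi_2T_l(q)^*]$, and $R$ falls faster than any exponential in $\min(\omega_1,\omega_2)$.

Compare again two sources with equal spectra. Along $\omega_1=2\omega_2\to\infty$ the four exponents in the first sum are distinct and the other terms are negligible, so $Z_{jl}=Z'_{jl}$. At fixed $q$ the three exponents in the second sum are distinct, so $H_{11}-H'_{11}$ is exponentially small in $1/\gamma$. Being a quartic in $c$ and $s$, it vanishes. Removing it and repeating the argument gives $H_{12}=H'_{12}$ and then $H_{22}=H'_{22}$.

Sections \ref{equal} and \ref{phase} used only the equality of the exchange terms and condition (a). The theorem thus holds separately for the direct and the thermal tensor densities, each with its own translation and inversion. We do not claim here that the interference term $H_{12}$ always fixes their relative position.

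\section{Summary}

We have solved the uniqueness problem for two-photon interferometry of independent dipole bremsstrahlung. Instead of a geometry function and two dynamical constants, the unknown is the full tensor density $\Theta^{ij}(x)$, with no symmetry imposed.

At fixed momentum difference the exchange term is a quartic form, which separates it from all contributions of finite $N$ and of coherence (Section \ref{pairs}). The quartic supplies 15 of the 21 quadratic combinations of the components, and positivity and analyticity supply the rest (Section \ref{equal}). For every source in the class considered, this fixes $T(q)$ up to one scalar phase and an inversion. Generically the phase is only a translation (Section \ref{phase}). The chaoticity is determined too, and two components with different slopes can be imaged separately (Section \ref{coh}).

The result holds within the dipole model (\ref{J}), for direct photons, and for events with a given impact parameter and reaction plane. Relativistic corrections to the current and averages over different geometries are not covered. The general proof also uses exact spectra and analytic continuation, which amplifies errors, and we make no statement about the statistics an experiment would need. The natural first application is the linear analysis (\ref{sd}), which already separates the space-time distributions of the directed and the isotropic collisions.

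\end{document}
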